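\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{questions}[theorem]{Questions}
\newtheorem*{repmain}{Theorem \ref{T.main}}
\newtheorem*{repuniv}{Theorem \ref{T.universal}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\HH}{H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}

\title[Sequentially Cohen--Macaulay binomial edge ideals]{Sequentially Cohen--Macaulay binomial edge ideals: dependence on the field and a characterization for three or more rows}
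\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimal primes of the binomial edge ideal $J_G$, and of its generalization $J_{m,G}$ to matrices with $m$ rows, can be read off from the graph $G$. It is an open problem to read off from $G$ whether these ideals are sequentially Cohen--Macaulay. We prove that this cannot be done in terms of the graph alone: for every pure simplicial complex $\Gamma$ we construct a graph whose binomial edge ideal is sequentially Cohen--Macaulay over a field $K$ exactly when $\Gamma$ is Cohen--Macaulay over $K$. For $m\geq 3$ we give a necessary and sufficient condition, valid for all graphs and independent of $m$, in terms of the homology of certain families of induced subgraphs. For $m=2$ the same condition is sufficient, and it is necessary for whiskered graphs. The proofs use the links of the Stanley--Reisner complex of the multigraded generic initial ideal.
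\end{abstract}

\maketitle

\section{Introduction}

A finitely generated graded module over a polynomial ring is \textit{sequentially Cohen--Macaulay} if it has a finite filtration by graded submodules whose successive quotients are Cohen--Macaulay of strictly increasing dimension. Stanley \cite{S96} introduced this notion as the algebraic counterpart of nonpure shellability. It is the natural substitute for Cohen--Macaulayness when an ideal is not unmixed.

Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$, let $K$ be a field and let $R$ be the polynomial ring over $K$ in the entries of a generic $m\times n$ matrix, with $m\geq2$. The \textit{generalized binomial edge ideal} $J_{m,G}\subset R$, defined by Rauh \cite{R13}, is generated by the $2$-minors whose two columns form an edge of $G$. For $m=2$ it is the \textit{binomial edge ideal} $J_G$ of \cite{HHHKR10,O11}. These ideals are radical, but they are seldom unmixed.

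For unmixed binomial edge ideals, the graph is expected to decide Cohen--Macaulayness. Bolognini, Macchia and Strazzanti \cite{BMS22} conjectured that $R/J_G$ is Cohen--Macaulay precisely when $G$ is \textit{accessible}, a condition on its cut sets. Together with Rinaldo, they proved that accessibility is equivalent to Serre's condition $(S_2)$ \cite{BMRS23}. In the mixed case one has the following problem, which Ene, Rinaldo and Terai \cite{ERT22} regard as very difficult already for $m=2$.

\begin{problem}\label{P.main}
Classify the graphs $G$ for which $R/J_{m,G}$ is sequentially Cohen--Macaulay.
\end{problem}

For $m=2$ the answer is known for complete bipartite graphs \cite{SZ14}, for cycles \cite{Z12}, for closed graphs \cite{ERT22}, and for block graphs, wheels and certain cones \cite{LRR24}. In all these cases it depends only on the graph, although the Betti numbers of binomial edge ideals can depend on $K$, see \cite[Section 5]{BMSW22}. For $m\geq3$ we know of no earlier work on Problem \ref{P.main} beyond the Cohen--Macaulay case \cite{ACR}.

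In this paper we show that Problem \ref{P.main} has no purely graph-theoretical solution for any $m\geq 2$, and we solve it in homological terms for all $m\geq3$. The method comes from \cite{BMRS23}: one replaces the ideal by its multigraded generic initial ideal, studies the links of the resulting simplicial complex, and returns by the theorem of Conca and Varbaro \cite{CV20}.

In Section \ref{S.complex} we describe this complex for $J_{m,G}$ and for some larger ideals. The last step of the method needs a new argument here, because sequential Cohen--Macaulayness can be lost in the generic initial ideal, see Example \ref{E.diamonds}.

In Section \ref{S.summits} we sort the subsets of $[n]$ by the largest number of connected components that an induced subgraph containing them can have. We call $G$ \textit{concentrated over $K$} if the resulting families of subsets have homology only in one prescribed degree (Definition \ref{D.concentrated}). This condition does not involve $m$, and Theorem \ref{T.layers} shows that it controls the links of the complex.

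Section \ref{S.main} contains the characterization:

\begin{repmain}
For a graph $G$ and a field $K$ the following are equivalent:
\begin{itemize}
\item[(1)] $R/J_{m,G}$ is sequentially Cohen--Macaulay for some $m\geq3$;
\item[(2)] $R/J_{m,G}$ is sequentially Cohen--Macaulay for every $m\geq2$;
\item[(3)] $G$ is concentrated over $K$.
\end{itemize}
\end{repmain}

In Section \ref{S.field} we solve Problem \ref{P.main} for all $m\geq2$ when $G$ is a whiskered graph, and we deduce that homology cannot be avoided:

\begin{repuniv}
For every pure simplicial complex $\Gamma$ there is a graph $G_\Gamma$ such that, for every $m\geq 2$ and every field $K$, the ring $R/J_{m,G_\Gamma}$ is sequentially Cohen--Macaulay if and only if $\Gamma$ is Cohen--Macaulay over $K$.
\end{repuniv}

For instance, there is a graph with $62$ vertices whose binomial edge ideal is sequentially Cohen--Macaulay if and only if $\operatorname{char}K\neq2$. Thus, unlike $(S_2)$, this property of $J_G$ has no characterization by the graph alone. We do not obtain a necessary and sufficient homological condition for $m=2$ and arbitrary $G$: in that case (3) is sufficient but not necessary.

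\section{The simplicial complex of the multigraded generic initial ideal of \texorpdfstring{$J_{m,G}$}{JmG}}\label{S.complex}

Set $w=m-1$, write $R=K[x_{i,v}: 0\leq i\leq w,\ v\in[n]]$ and $J=J_{m,G}$, and grade $R$ by $\deg x_{i,v}=e_v\in\mathbb Z^n$. Depth and sequential Cohen--Macaulayness are not affected by field extensions (for the latter use \cite[Theorem III.2.11]{S96}), so we assume that $K$ is infinite. The zero module has infinite depth.

For $B\subset[n]$, let $c(B)$ be the number of connected components of the induced subgraph $G[B]$, which we call the \textit{components of $B$}. Let $P_B$ be the prime ideal of the matrices whose columns outside $B$ vanish and whose columns in each component of $B$ span a space of dimension at most one. Then
\[
J=\bigcap_{B\subset [n]}P_B,\qquad d(B):=\dim R/P_B=|B|+w\,c(B),
\]
see \cite{HHHKR10,O11,R13}. We say that $A$ is \textit{separated in} $B$ if $A\subset B$ and distinct components of $A$ lie in distinct components of $B$. Looking at a general point of $V(P_A)$, one sees that $P_B\subset P_A$ if and only if $A$ is separated in $B$.

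\begin{lemma}\label{L.hilbert}
Let $a\in\mathbb N^n$ have support $A$, and write $a_C=\sum_{v\in C}a_v$. Then
\[
\dim_K(R/J)_a=\prod_{C}\binom{a_C+w}{w},
\]
where $C$ runs over the components of $A$. If $A$ is separated in $B$, then $J_a=(P_B)_a$. If $A\not\subset B$, then $(P_B)_a=R_a$.
\end{lemma}

\begin{proof}
A monomial of degree $a$ assigns $a_v$ row indices to each $v\in A$. The binomials spanning $J_a$ exchange two row indices along an edge of $G[A]$. Transpositions along the edges of a connected graph generate the symmetric group. Hence two monomials are congruent modulo $J$ exactly when they have the same multiset of row indices on each component of $A$, and this gives the formula. If $A\subset B$, the same description holds modulo $P_B$ with the components of $B$. The other two claims follow.
\end{proof}

For a set $F$ of variables, let $\ell_v(F)$ be the largest $i$ with $x_{i,v}\in F$, and let $\ell_v(F)=-1$ if there is none. Put $\supp F=\{v:\ell_v(F)\geq0\}$ and
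\[
\Delta=\Big\{F:\ \sum_{v\in C}\ell_v(F)\leq w\ \text{ for every component } C \text{ of } \supp F\Big\}.
\]
This is a simplicial complex, and its largest faces with support $B$ have $d(B)$ elements. For a family $\KK$ of subsets of $[n]$ closed under taking subsets, we set
\[
\Delta_\KK=\{F\in\Delta:\supp F\in\KK\},\qquad J_\KK=J+\bigoplus_{\supp a\notin\KK}R_a .
\]
We write $\gin$ for the $\mathbb Z^n$-graded generic initial ideal with respect to a term order with $x_{w,v}>\dots>x_{0,v}$ for all $v$.

For $\KK=2^{[n]}$ and $m=2$, the next lemma is due to Conca, De Negri and Gorla \cite{CDG18}, and $\Delta$ is the complex studied in \cite{BMRS23}. That $\gin(J)$ is radical for all $m$ is a theorem of Conca, De Negri and Welker \cite{CDW25}.

\begin{lemma}\label{L.gin}
The ideal $\gin(J_\KK)$ is the Stanley--Reisner ideal of $\Delta_\KK$, and $\depth R/J_\KK=\depth K[\Delta_\KK]$.
\end{lemma}

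\begin{proof}
Let $I$ be the Stanley--Reisner ideal of $\Delta_\KK$. Replacing a factor $x_{i,v}$ of a monomial by $x_{j,v}$, with $j>i$, preserves the support and does not decrease $\ell_v$. Hence $I$ is Borel-fixed.

For $a_v\geq1$, the number of monomials of degree $a_ve_v$ with largest row index $\ell$ is the coefficient of $t^\ell$ in $(1-t)^{-a_v}$. So, if $\supp a\in\KK$, the number of monomials of degree $a$ outside $I$ is the product, over the components $C$ of $\supp a$, of the coefficients of $t^w$ in $(1-t)^{-a_C-1}$. If $\supp a\notin\KK$, there are none. By Lemma \ref{L.hilbert}, $I$ and $J_\KK$ have the same multigraded Hilbert function.

Two Borel-fixed ideals with the same multigraded Hilbert function coincide as soon as one of them is radical \cite[Theorem 2.5]{CDG15}. Thus $\gin(J_\KK)=I$. Finally, passing to a squarefree initial ideal preserves depth \cite[Corollary 2.7]{CV20}.
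\end{proof}

\begin{example}\label{E.diamonds}
Let $m=2$ and write $x_v=x_{1,v}$, $y_v=x_{0,v}$. Let $G$ be the union of the triangles $123$, $234$, $456$, $567$. It consists of two diamonds glued at a vertex that is free in both, so $R/J_G$ is sequentially Cohen--Macaulay by \cite[Section 1]{LRR24} and \cite[Remark 1.7]{ERT22}. The link in $\Delta$ of $\{x_1,y_1,y_4,x_7,y_7\}$ has facets
\[
\{y_2,y_3\},\qquad\{y_5,y_6\},\qquad\{x_4\}.
\]
Its two edges are disjoint, so $K[\Delta]$ is not sequentially Cohen--Macaulay.
\end{example}

\section{Summits and concentrated graphs}\label{S.summits}

A family $\mathcal F$ of subsets of a finite set is \textit{convex} if it contains every set lying between two of its members. Equivalently, it is a difference $\Sigma\setminus\Sigma'$ of simplicial complexes $\Sigma'\subset\Sigma$. Its \textit{chain complex} over $K$ has in degree $j$ the members with $j$ elements as a basis. The differential is the simplicial boundary, with the terms outside $\mathcal F$ omitted. We denote the homology by $\HH_j(\mathcal F)$; note that it is graded by cardinality. If $\mathcal F$ is closed under adding and deleting some fixed element, then it is acyclic.

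The \textit{Stanley--Reisner module} of $\mathcal F$ is $K[\mathcal F]=I_{\Sigma'}/I_\Sigma$. Its dimension is the largest cardinality of a member of $\mathcal F$. Hochster's formula for relative complexes (see \cite[Section III.7]{S96} and \cite[Section 1]{AS16}) gives
\begin{equation}\label{Eq.hochster}
\depth K[\mathcal F]=\min\{j:\ \HH_j(\mathcal F_F)\neq0\text{ for some set } F\},\qquad \mathcal F_F=\{E\in\mathcal F: E\supset F\}.
\end{equation}

\begin{definition}
A \textit{summit over} $A\subset[n]$ is a set $B\supset A$ for which the pair $(c(B),|B|)$ is lexicographically maximal. This pair is the \textit{height} $h(A)$ of $A$.
\end{definition}

Clearly $A\subset A'$ implies $h(A)\geq h(A')$. If the heights are equal, every summit over $A'$ is a summit over $A$.

\begin{lemma}\label{L.summit}
Let $B$ be a summit over $A$. Then:
\begin{itemize}
\item[(i)] $A$ is separated in $B$;
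\item[(ii)] if $A\subset A'$ and $h(A)=h(A')$, then $A$ is separated in $A'$;
\item[(iii)] $P_B$ is a minimal prime of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Add to $A$ one vertex from each component of $B$ that does not meet $A$. If $A$ were not separated in $B$, the resulting set would have more components than $B$. This proves (i), and (ii) follows by applying (i) to a summit over $A'$. If $P_{B'}\subset P_B$, then $B$ is separated in $B'$, so $c(B')\geq c(B)$ and $|B'|\geq|B|$. Thus $B'=B$, which proves (iii).
\end{proof}

For $N\subset[n]$ and integers $k,p,s$, let
\[
\LL(N,k;p,s)=\{A\supset N:\ h(A)=(p,s)\text{ and exactly $k$ components of $A$ meet } N\}.
\]
This family is convex by Lemma \ref{L.summit} (ii). By part (i), its members have at most $s$ elements, and it is empty for $k>p$.

\begin{definition}\label{D.concentrated}
The graph $G$ is \textit{concentrated over $K$} if, for every $N\subset [n]$, we have $\HH_j(\LL(N,k;p,s))=0$ whenever $(k,j)\neq(p,s)$.
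\end{definition}

\begin{example}\label{E.notconc}
(a) Let $G$ be the tree with edges $\{u,v_i\}$ and $\{v_i,z_i\}$ for $i=1,2,3$, and let $N=\{z_1,z_2,z_3\}$. The family $\LL(N,3;3,6)$ consists of the sets $N\cup U$ with $\emptyset\neq U\subset\{v_1,v_2,v_3\}$. It has homology in degree $4\neq6$, so $G$ is not concentrated.

(b) Let $G$ be connected, concentrated and not complete. Then its cut vertices form a connected dominating set. Indeed, the sets of height $(1,n)$ are the connected dominating sets. Let $U$ be minimal such that $N=[n]\setminus U$ is not one of them. The supersets of $N$ of height $(1,n)$ are then all its proper supersets, and they have homology in degree $|N|+1$. Hence $|U|=1$, so $U$ consists of a cut vertex. It follows that every set containing all cut vertices is connected and dominating. In particular, cycles of length at least $4$ are not concentrated.
\end{example}

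For each height $(p,s)$ that occurs in $G$, consider the convex family
\[
\Psi_{p,s}=\{F\in\Delta:\ h(\supp F)=(p,s)\}.
\]
We now compute its links. A different Hochster-type decomposition, for $R/J_G$ itself, is due to \`Alvarez Montaner \cite{AM20}.

\begin{theorem}\label{T.layers}
For every $m\geq2$, the module $K[\Psi_{p,s}]$ has dimension $s+wp$, and
\[
\depth K[\Psi_{p,s}]=\min\{j+wk:\ \HH_j(\LL(N,k;p,s))\neq0\text{ for some }N\}.
\]
Consequently, $G$ is concentrated over $K$ if and only if all the modules $K[\Psi_{p,s}]$ are Cohen--Macaulay.
\end{theorem}

\begin{proof}
Write $\Psi=\Psi_{p,s}$. A set $A$ of height $(p,s)$ has $|A|\leq s$ and $c(A)\leq p$, and its summits have the same height and attain both bounds. This gives the dimension. For the depth we use \eqref{Eq.hochster}. Fix a set $F$ of variables, and put $N=\supp F$ and $\ell_v=\ell_v(F)$.

\textbf{Step 1.} Whether $E$ belongs to $\Psi$ depends only on the vector $\lambda=(\ell_v(E))_v$. Group the members of $\Psi_F$ according to this vector. Each group is the full interval
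\[
F\cup\{x_{\lambda_v,v}:\lambda_v\geq0\}\ \subset\ E\ \subset\ \{x_{i,v}: i\leq\lambda_v\},
\]
and so it is acyclic unless it has a single member. It has a single member exactly when $F=\{x_{i,v}: i\leq\ell_v\}$ and $\lambda_v\leq\ell_v+1$ for all $v$.

Let $\Theta$ be the union of the groups with a single member. It spans a subcomplex of the chain complex of $\Psi_F$. If we filter the quotient by $\sum_v\lambda_v$, the associated graded complex is the direct sum of the acyclic groups. Hence $\HH_*(\Psi_F)=\HH_*(\Theta)$, and we may assume that $F=\{x_{i,v}: i\leq\ell_v\}$.

\textbf{Step 2.} A member of $\Theta$ has the form $E=F\cup\{x_{\ell_v+1,v}:v\in T\}$. It is determined by $A=\supp E=N\cup T$ and $X=N\cap T$, and
\[
|E|=|A|+\sum_{v\in N}\ell_v+|X|.
\]
Let $\pi$ be the partition of $N$ induced by the components of $A$. For each block $b$ of $\pi$, put $t_b=w-\sum_{v\in b}\ell_v$. Then $E\in\Psi$ if and only if $h(A)=(p,s)$ and $|X\cap b|\leq t_b$ for every $b\in\pi$.

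Let $\LL_\pi$ be the family of sets $A\supset N$ of height $(p,s)$ that induce $\pi$. By Lemma \ref{L.summit} (ii), there are no inclusions between members of different families $\LL_\pi$. Therefore, up to a shift by $\sum_{v\in N}\ell_v$, the chain complex of $\Theta$ is
\[
\bigoplus_\pi\ C(\LL_\pi)\otimes\bigotimes_{b\in\pi}C\big(\{Y\subset b:|Y|\leq t_b\}\big).
\]
For the same reason, the chain complex of $\LL(N,k;p,s)$ is the direct sum of the $C(\LL_\pi)$ with $|\pi|=k$.

\textbf{Step 3.} The factor indexed by $b$ is empty or a skeleton of a simplex, so it can have homology only in degree $t_b$. Since $\sum_{v\in N}\ell_v+\sum_bt_b=w|\pi|$, the K\"unneth formula shows that $\Psi_F$ can have homology only in degrees $j+w|\pi|$ with $\HH_j(\LL_\pi)\neq0$.

Conversely, suppose that $\HH_j(\LL_\pi)\neq0$ for some $N$ and $\pi$. Choose $F$ with support $N$ so that $\ell_v=w$ for one vertex in each block of $\pi$ and $\ell_v=0$ for the other vertices of $N$. Then all $t_b$ vanish, and $\HH_{j+w|\pi|}(\Psi_F)\neq0$. This proves the formula for the depth.

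Nonzero homology forces $j\leq s$ and $k\leq p$. Hence $j+wk\geq s+wp$ holds only for $(k,j)=(p,s)$, and the last assertion follows.
\end{proof}

\section{Sequentially Cohen--Macaulay generalized binomial edge ideals}\label{S.main}

For a homogeneous radical ideal $I\subset R$, let $I^{\geq d}$ be the intersection of its minimal primes $P$ with $\dim R/P\geq d$; the empty intersection is $R$. We use the following criterion of Goodarzi.

\begin{theorem}[{\cite[Proposition 16]{G16}}]\label{T.goodarzi}
The ring $R/I$ is sequentially Cohen--Macaulay if and only if $\depth R/I^{\geq d}\geq d$ for every $d$.
\end{theorem}

To apply Lemma \ref{L.gin}, we need the ideals $J^{\geq d}$ to be of the form $J_\KK$. Set
\[
\delta(A)=\max\{d(B):B\supset A\},\qquad \KK_d=\{A:\delta(A)\geq d\}.
\]

\begin{proposition}\label{P.transfer}
Let $m\geq2$. Suppose that every $A\subset[n]$ is separated in some $B$ with $d(B)=\delta(A)$. Then $J^{\geq d}=J_{\KK_d}$ for every $d$. Moreover, $R/J$ is sequentially Cohen--Macaulay if and only if $K[\Delta]$ is.
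\end{proposition}

\begin{proof}
The ideal $J^{\geq d}$ is the intersection of all $P_B$ with $d(B)\geq d$. Let $a$ be a multidegree with support $A$. If $\delta(A)<d$, none of these sets $B$ contains $A$, so $(J^{\geq d})_a=R_a$. Otherwise $A$ is separated in one of them, and $J_a\subset(J^{\geq d})_a\subset(P_B)_a=J_a$ by Lemma \ref{L.hilbert}. Thus $J^{\geq d}=J_{\KK_d}$.

Similarly, a face of $\Delta$ with support $A$ extends to a face with $d(B)$ elements whenever $A$ is separated in $B$. Hence $\Delta_{\KK_d}$ is the subcomplex generated by the faces with at least $d$ elements. The last claim follows from Lemma \ref{L.gin} and Theorem \ref{T.goodarzi}.
\end{proof}

The next lemma shows that for $m\geq3$ the hypothesis of Proposition \ref{P.transfer} follows from sequential Cohen--Macaulayness. The reason is that making two columns proportional imposes $m-1\geq2$ conditions.

\begin{lemma}\label{L.key}
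Let $m\geq3$ and let $R/J$ be sequentially Cohen--Macaulay. If $h(A)=(p,s)$, then $\delta(A)=s+wp$, and the sets $B\supset A$ with $d(B)=\delta(A)$ are exactly the summits over $A$.
\end{lemma}

\begin{proof}
Put $d=s+wp$; this is the value of $d(B)$ on the summits over $A$. Suppose that some $B\supset A$ with $d(B)\geq d$ is not a summit over $A$. We may assume that $P_B$ is a minimal prime of $J$, because a smaller prime $P_{B'}$ has $B'\supset B$ and $d(B')>d$.

Let $\mathfrak p$ be the prime ideal of the matrices of rank at most one whose columns outside $A$ vanish. Then $P_{B'}\subset\mathfrak p$ if and only if $A\subset B'$. Divide the minimal primes of $J^{\geq d}$ contained in $\mathfrak p$ into those given by summits over $A$ and the others. Both classes are nonempty, the first by Lemma \ref{L.summit} (iii). Let $\mathfrak a$ and $\mathfrak b$ be their respective intersections.

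Let $B_1$ belong to the first class and $B_2$ to the second. Then $c(B_2)\leq p-1$, since $c(B_2)=p$ would give $|B_2|<s$ and $d(B_2)<d$. A matrix in $V(P_{B_1})\cap V(P_{B_2})$ has its nonzero columns indexed by $B_1$, and they lie on at most $p-1$ lines. Therefore
\[
\dim R/(\mathfrak a+\mathfrak b)\leq s+w(p-1)\leq d-2 .
\]

Choose a prime $\mathfrak q\subset\mathfrak p$ minimal over $\mathfrak a+\mathfrak b$. The punctured spectrum of $(R/J^{\geq d})_{\mathfrak q}$ is the disjoint union of the nonempty closed sets defined by $\mathfrak a$ and $\mathfrak b$. By Hartshorne's connectedness theorem \cite{H62}, this ring has depth at most $1$. On the other hand, Theorem \ref{T.goodarzi} gives
\[
\depth (R/J^{\geq d})_{\mathfrak q}\geq\depth R/J^{\geq d}-\dim R/\mathfrak q\geq2,
\]
a contradiction.
\end{proof}

For the converse we filter $R/J$ by height, and this filtration need not be ordered by dimension. The following lemma is a version for modules of the rearrangement of nonpure shellings \cite{BW96}; compare also \cite{HP06}.

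\begin{lemma}\label{L.reorder}
Let $M$ be a graded module with a finite graded filtration whose quotients are Cohen--Macaulay. If there is no strict inclusion among the associated primes of these quotients, then $M$ is sequentially Cohen--Macaulay.
\end{lemma}

\begin{proof}
Let $M'=M_i/M_{i-1}$ and $M''=M_{i+1}/M_i$ be consecutive nonzero quotients with $\dim M'>\dim M''$. No associated prime of $M''$ lies in the support of $M'$. So the two supports meet in dimension at most $\dim M''-1\leq\dim M'-2$. As $M'$ is Cohen--Macaulay, the annihilator of $M''$ has grade at least $2$ on $M'$, and $\Ext^1_R(M'',M')=0$. Hence $M_{i+1}/M_{i-1}\cong M'\oplus M''$, and the two quotients can be interchanged.

After finitely many interchanges the dimensions are nondecreasing. Merging consecutive quotients of equal dimension gives the required filtration.
\end{proof}

\begin{theorem}\label{T.main}
For a graph $G$ and a field $K$ the following are equivalent:
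\begin{itemize}
\item[(1)] $R/J_{m,G}$ is sequentially Cohen--Macaulay for some $m\geq3$;
\item[(2)] $R/J_{m,G}$ is sequentially Cohen--Macaulay for every $m\geq2$;
\item[(3)] $G$ is concentrated over $K$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(3)$. By Lemmas \ref{L.key} and \ref{L.summit} (i), Proposition \ref{P.transfer} applies. With Lemma \ref{L.gin} and Theorem \ref{T.goodarzi}, it gives
\[
\depth K[\Delta_{\KK_d}]=\depth R/J^{\geq d}\geq d\qquad\text{for every } d.
\]
Let $\Psi^d=\Delta_{\KK_d}\setminus\Delta_{\KK_{d+1}}$. The exact sequence
\[
0\to K[\Psi^d]\to K[\Delta_{\KK_d}]\to K[\Delta_{\KK_{d+1}}]\to0
\]
shows that $\depth K[\Psi^d]\geq d$.

By Lemma \ref{L.key}, $\Psi^d$ is the union of the families $\Psi_{p,s}$ with $s+wp=d$. If $A\subset A'$ and $\delta(A)=\delta(A')$, the same lemma shows that a summit over $A'$ is a summit over $A$, so $h(A)=h(A')$. There are thus no inclusions between members of different families in this union, and
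\[
K[\Psi^d]=\bigoplus_{s+wp=d}K[\Psi_{p,s}].
\]
Hence every $K[\Psi_{p,s}]$ has depth at least $s+wp$. By Theorem \ref{T.layers}, $G$ is concentrated over $K$.

$(3)\Rightarrow(2)$. Fix $m\geq2$, and let $h_1>\dots>h_r$ be the heights that occur in $G$. Let $J_i=J_\KK$ for $\KK=\{A:h(A)\geq h_i\}$, and let $J_0=R$. Then $J=J_r\subset\dots\subset J_0$. By Lemma \ref{L.gin}, we have $\gin(J_{i-1})/\gin(J_i)=K[\Psi_{h_i}]$, and this module is Cohen--Macaulay by Theorem \ref{T.layers}.

Make one generic change of coordinates, and homogenize $J_{i-1}$ and $J_i$ with respect to one weight vector that realizes both initial ideals. The quotient of the homogenized ideals is a flat family with general fiber $J_{i-1}/J_i$ and special fiber $K[\Psi_{h_i}]$. Betti numbers can only increase at the special fiber, and the dimensions agree. So $J_{i-1}/J_i$ is Cohen--Macaulay.

Let $\mathcal B_i$ be the set of summits over sets of height $h_i$. Each $B\in\mathcal B_i$ has height $h_i$, so $J_i\subset P_B$. We obtain a map
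\[
J_{i-1}/J_i\longrightarrow\bigoplus_{B\in\mathcal B_i}R/P_B .
\]
The source is nonzero only in degrees $a$ with $h(\supp a)=h_i$, where it equals $(R/J)_a$. Taking for $B$ a summit over $\supp a$, we see from Lemmas \ref{L.hilbert} and \ref{L.summit} (i) that the map is injective. By Lemma \ref{L.summit} (iii), the associated primes of $J_{i-1}/J_i$ are therefore minimal primes of $J$. Lemma \ref{L.reorder} concludes the proof.
\end{proof}

The bound $m\geq3$ in (1) is sharp. Trees and cycles are sequentially Cohen--Macaulay for $m=2$ by \cite{LRR24,Z12}, while the tree and the cycles of Example \ref{E.notconc} are not concentrated.

\section{Whiskered graphs and dependence on the field}\label{S.field}

Let $G_0$ be a graph. We call $G$ a \textit{whiskering} of $G_0$ if it is obtained by attaching $k_v\geq1$ new leaves to each vertex $v$ of $G_0$. Let $W$ be the set of new leaves, and let $G_1$ be the subgraph of $G_0$ induced on $\{v:k_v=1\}$. For $C\subset V(G_0)$, let $N[C]$ consist of $C$ and its neighbors in $G_0$, and put
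\[
\Sigma_C=\Ind(G_1-N[C]),
\]
where $\Ind$ denotes the complex of independent sets.

The proof below localizes $J$ to a monomial edge ideal. Localizations of this kind are also used by Nambi and Selvaraja \cite{NS26} to study symbolic powers.

\begin{theorem}\label{T.whisker}
Let $G$ be a whiskering of $G_0$ and let $m\geq2$. The following are equivalent:
\begin{itemize}
\item[(1)] $R/J_{m,G}$ is sequentially Cohen--Macaulay;
\item[(2)] $K[\Sigma_C]$ is sequentially Cohen--Macaulay for every $C\subset V(G_0)$;
\item[(3)] $G$ is concentrated over $K$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{T.main} gives $(3)\Rightarrow(1)$.

$(1)\Rightarrow(2)$. Put $A=C\cup W$. In $R/J$, invert $x_{0,a}$ for all $a\in A$, and invert $x_{0,a}x_{1,b}-x_{0,b}x_{1,a}$ whenever $a$ and $b$ lie in different components of $A$. Set $\theta_{i,a}=x_{i,a}/x_{0,a}$. For an edge $\{a,v\}$ with $a\in A$, the corresponding minors become the relations $x_{i,v}=\theta_{i,a}x_{0,v}$. Hence $\theta_{i,a}$ depends only on the component of $a$.

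Every $v\notin A$ is adjacent to $A$, so its column is determined by $x_{0,v}$. If $v$ is adjacent to two components of $A$, then $x_{0,v}=0$, because $\theta_{1,a}-\theta_{1,b}$ is a unit for $a,b$ in different components. The remaining vertices $v\notin A$ are those of $G_1-N[C]$. Each of them is adjacent to one component of $A$, namely its own leaf. So the minors of an edge $\{u,v\}$ between two of them generate the ideal $(x_{0,u}x_{0,v})$.

The localized ring is therefore $T\otimes_KK[\Sigma_C]$, where $T$ is a nonzero localization of a polynomial ring. Let $L$ be the fraction field of $T$. Then the local ring of $L[\Sigma_C]$ at its homogeneous maximal ideal is a localization of $R/J$. Sequential Cohen--Macaulayness passes to localizations, so it holds for $L[\Sigma_C]$ and hence for $K[\Sigma_C]$.

$(2)\Rightarrow(3)$. For $A\subset V(G)$, let $Q(A)$ be the set of $v\in A\setminus W$ that have $k_v\geq2$ or a neighbor in $A\setminus W$. If $Q$ is a value of this function, the sets $A$ with $Q(A)=Q$ are exactly the sets
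\[
A=Q\cup I\cup W',\qquad I\in\Sigma_Q,\quad W'\subset W .
\]

Adding a leaf never decreases the number of components, so every summit contains $W$. Adding a vertex $v$ of $G_0$ to a set $W\cup D$ changes the number of components by $1-k_v-e$, where $e$ is the number of components of $G_0[D]$ adjacent to $v$. This change is at most zero, and it is zero only if $k_v=1$ and $e=0$. Hence the summits over $Q\cup I\cup W'$ are the sets $Q\cup I'\cup W$, where $I'$ is a largest face of $\Sigma_Q$ containing $I$. Writing $t(I)=|I'|$, we get
\[
h(Q\cup I\cup W')=\big(c(W\cup Q),\ |W|+|Q|+t(I)\big).
\]
In particular, $Q(A)$ can be read from any summit over $A$. So two comparable sets of the same height have the same $Q$.

Now consider $\LL(N,k;p,s)$. If some leaf in $W$ is not in $N$, the family is closed under adding and deleting that leaf, and it is acyclic. Assume that $W\subset N$. Then each member has $p$ components and all of them meet $N$, so the family is empty unless $k=p$. For $k=p$, its chain complex is a direct sum over the values $Q$ with $c(W\cup Q)=p$. Up to a shift by $|W|+|Q|$, the summand for $Q$ is the chain complex of
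\[
\{I\in\Sigma_Q:\ t(I)=t,\ I\supset N\setminus(W\cup Q)\},\qquad t=s-|W|-|Q| .
\]
The Stanley--Reisner module of $\{I\in\Sigma_Q:t(I)=t\}$ is the $t$-dimensional quotient in the dimension filtration of $K[\Sigma_Q]$. By (2), it is zero or Cohen--Macaulay. By \eqref{Eq.hochster}, the displayed family has homology only in degree $t$. Hence $\LL(N,p;p,s)$ has homology only in degree $s$.
\end{proof}

Independence complexes of chordal graphs are sequentially Cohen--Macaulay \cite{FVT07}. We thus obtain an analogue of the whiskering results for monomial edge ideals in \cite{FH08}.

\begin{corollary}
If $G$ is a whiskering of $G_0$ and $G_1$ is chordal, then $R/J_{m,G}$ is sequentially Cohen--Macaulay for all $m\geq2$ and all fields. This applies to any graph with two leaves attached at each vertex.
\end{corollary}

For a simplicial complex $\Gamma$, let $G_0$ be the graph whose vertices are the nonempty faces of $\Gamma$, two of them being adjacent when neither contains the other. This is the usual way of encoding a complex by a graph, see \cite{HHZ06}. Let $G_\Gamma$ be the whiskering of $G_0$ with one leaf at each vertex.

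\begin{theorem}\label{T.universal}
Let $\Gamma$ be a pure simplicial complex. For every $m\geq2$ and every field $K$, the ring $R/J_{m,G_\Gamma}$ is sequentially Cohen--Macaulay if and only if $\Gamma$ is Cohen--Macaulay over $K$.
\end{theorem}

\begin{proof}
The complex $\Sigma_\emptyset$ is the barycentric subdivision of $\Gamma$. It is pure, and Cohen--Macaulayness over $K$ is a topological property \cite{M84}. So the ``only if'' part follows from Theorem \ref{T.whisker}.

Let $\Gamma$ be Cohen--Macaulay over $K$. By Theorem \ref{T.whisker}, it suffices to show that every $\Sigma_C$ is Cohen--Macaulay. This is the order complex of the poset $\Pi$ of nonempty faces that are not in $C$ and are comparable with every member of $C$.

For $\rho\in\Pi$, let $C_\rho=\{\gamma\in C:\gamma\subset\rho\}$. If $\gamma\in C_{\rho'}\setminus C_\rho$, then $\rho\subsetneq\gamma\subsetneq\rho'$, and so $C_\rho\subsetneq C_{\rho'}$. Hence $\Pi$ is the ordinal sum of the classes on which $C_\rho$ is constant, and $\Sigma_C$ is the join of their order complexes.

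Fix such a class, with $C_\rho=C'$. Let $\sigma$ be the union of the members of $C'$, and let $\tau$ be the intersection of the members of $C\setminus C'$. The class consists of the nonempty faces $\rho\notin C$ with $\sigma\subset\rho\subset\tau$, where the upper bound is omitted if $C'=C$. The only members of $C$ that can satisfy these inclusions are $\sigma$ and $\tau$.

The faces strictly between the bounds give the barycentric subdivision of the boundary of a simplex, or of $\link_\Gamma(\sigma)$ when $C'=C$; this complex may be $\{\emptyset\}$. If $\sigma$ or $\tau$ belongs to the class, it is a cone point. So the order complex of each class is Cohen--Macaulay over $K$, and therefore so is their join.
\end{proof}

\begin{corollary}
For every finite set $\mathcal P$ of prime numbers there is a graph $G$ such that, for every $m\geq2$, the ring $R/J_{m,G}$ is sequentially Cohen--Macaulay if and only if $\operatorname{char}K\notin\mathcal P$.
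\end{corollary}

\begin{proof}
Let $q$ be the product of the primes in $\mathcal P$. Let $\Gamma$ triangulate the space obtained by attaching a disc to a circle along the $q$-fold covering map. Then $\Gamma$ is connected and pure of dimension $2$, its vertex links are connected, and its first integral homology group is $\mathbb Z/q$. By Reisner's criterion, $\Gamma$ is Cohen--Macaulay over $K$ if and only if $\operatorname{char}K\notin\mathcal P$. Take $G=G_\Gamma$.
\end{proof}

For $\mathcal P=\{2\}$ we may take the six-vertex triangulation of the real projective plane. It has $6+15+10=31$ nonempty faces, so $G_\Gamma$ has $62$ vertices.

\begin{questions}\
\begin{itemize}
\item[(1)] Is there a condition in the style of Definition \ref{D.concentrated} that characterizes sequential Cohen--Macaulayness for $m=2$ and all graphs?
\item[(2)] For chordal graphs $G$, is the sequential Cohen--Macaulayness of $R/J_G$ independent of the field?
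\end{itemize}
\end{questions}

\end{document}
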